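\documentclass[prl,twocolumn,nofootinbib,amssymb,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\FFa}{FF_{\rm a}}
\newcommand{\FFc}{FF_{\rm c}}
\newcommand{\Out}{\mathcal{O}}

\begin{document}

\title{Computing Phase-Coherent Waveforms of Binary Neutron Star Merger Remnants\\ from Amplitude Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravitational waves from the remnant of a binary neutron star merger would probe denser matter than the inspiral does. Simulations predict the amplitude spectrum of this signal more reliably than its phase, and the fast models trained on these spectra return no phase at all. Here we use causality to convert any such model into time-domain templates with a guaranteed phase-coherent fitting factor, without training on the phase. The templates have one linear coefficient for each Lorentzian in an envelope of the spectrum, and one complex parameter for each retained zero of the signal's Laplace transform. We prove a non-perturbative bound on their mismatch that holds for every signal starting at merger. For a tight envelope with all zeros retained, the guaranteed fitting factor is $e^{-D/2}$, where $D$ is the relative entropy of the predicted and true whitened power spectra. We prove that no finite template bank can guarantee more. If the amplitudes are correct to a factor of two, amplitude-only fitting factors of 0.95 and 0.99 then guarantee coherent values of 0.88 and 0.97. Our results are analytic and have not yet been applied to simulations.
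\end{abstract}
\maketitle

The binary neutron star merger GW170817 gave the first gravitational-wave constraints on the nuclear equation of state~\cite{GW170817}. These came from the inspiral, as the kilohertz emission expected from the remnant lay below the detector noise~\cite{GW170817pm}. Planned observatories should bring this emission within reach.

A matched-filter search for a remnant needs templates with both amplitude and phase. Numerical-relativity simulations do not supply these equally well: the post-merger power spectrum converges with resolution, whereas the phase need not~\cite{Takami2015,Dietrich2018}. In this work we determine how accurate a complete waveform can be obtained from a model of the amplitude spectrum, and construct templates that attain this accuracy.

Many post-merger models take their phase from simulations or from an assumed functional form. They include principal components~\cite{Clark2016}, damped sinusoids with drifting frequencies~\cite{Easter2020,Soultanis2022}, and calibrated wavelets, which reach fitting factors $\gtrsim0.9$ on 102 validation simulations~\cite{Breschi2022}. Nearest-neighbour regression for a single equation of state gives a mean match near 0.95, which changes little beyond 40 training simulations~\cite{Soultanis2024}. These figures are empirical, and refer to the phase evolution of the simulations used for testing.

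Easter \emph{et al.}~\cite{Easter2019} instead trained a hierarchical model on 35 amplitude spectra and obtained a mean fitting factor of 0.95. This value ignores the phase, which they found to vary too rapidly between simulations to be learned, and they left time-domain waveforms to future work. Pesios \emph{et al.}~\cite{Pesios2024} extended the approach to 87 spectra with neural networks, again without phase (see also~\cite{Pesios2026}). We supply the missing phase for any model of this kind.

Our starting point is the classical fact that the amplitude spectrum of a causal signal fixes its phase up to an all-pass factor~\cite{Toll1956,Walther1963}. This alone is not enough, because the reconstruction is unstable: a small amplitude error can cause a large waveform error~\cite{Ephremidze2016}. We show that a finite set of linear coefficients, read off from the predicted spectrum, absorbs the instability. The key step is a multi-peak extension of Szeg\H{o}'s geometric-mean formula~\cite{GrenanderSzego}, which we have not found in the literature.

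Following Ref.~\cite{Easter2019}, we define the post-merger strain $h(t)$ to vanish before the merger at $t=0$. We work with the complex strain $h_+-ih_\times$ and comment on a single polarisation below. For square-integrable $h$, the transform $\tilde h(s)=\int_0^\infty h(t)e^{-st}dt$ belongs to the Hardy space $H^2$ of the half-plane ${\rm Re}\,s>0$, and $\tilde h(i\omega)$ is the Fourier transform at $\omega=2\pi f$. We write
\begin{equation}
\langle F|G\rangle=\int F(i\omega)\,G(i\omega)^*\,d\omega,\qquad \|F\|^2=\langle F|F\rangle ,
\end{equation}
where all frequency integrals cover the real line. To each point $z$ with ${\rm Re}\,z>0$ we attach a damped sinusoid, an all-pass filter and a Lorentzian of unit area,
\begin{gather}
e_z(s)=\frac{1}{s+z^*},\qquad b_z(s)=\frac{s-z}{s+z^*},\nonumber\\
P_z(\omega)=\frac{{\rm Re}\,z}{\pi|i\omega-z|^2}.
\end{gather}
We call $u(\omega)\ge0$ admissible if $\int|\ln u|\,(1+\omega^2)^{-1}d\omega$ is finite. Its minimum-phase, or outer, function is
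\begin{equation}
\Out[u](s)=\exp\int\left(\frac{1}{s-i\omega}-\frac{i\omega}{1+\omega^2}\right)\ln u(\omega)\,\frac{d\omega}{\pi}.
\end{equation}

We use three standard facts~\cite{Garnett}. First, $\Out[u]$ has modulus $u$ on the frequency axis, lies in $H^2$ if $u$ is square integrable, and obeys
\begin{equation}
\ln|\Out[u](z)|=\int P_z\ln u\,d\omega .
\label{eq:poisson}
\end{equation}
Second, every non-zero $F\in H^2$ has admissible modulus and factors as $F=I\,\Out[|F|]$. The all-pass, or inner, factor $I$ is analytic with $|I|\le1$ in the half-plane and $|I|=1$ on the axis. It keeps these properties when divided by $b_\zeta$ for one of its zeros $\zeta$. In particular,
\begin{equation}
\ln|F(z)|\le\int P_z\ln|F|\,d\omega .
\label{eq:subharmonic}
\end{equation}
Third, Cauchy's formula gives
\begin{equation}
\langle F|e_z\rangle=2\pi F(z).
\label{eq:cauchy}
\end{equation}
Statements on the axis hold almost everywhere, and ``zeros'' always means zeros with ${\rm Re}\,s>0$.

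We take the noise power spectral density $S_h(\omega)$ to be even, admissible and bounded away from zero. The whitened signal $F=\tilde h/\Out[\sqrt{S_h}]$ then lies in $H^2$ and has the same all-pass factor as $\tilde h$. Let $A(\omega)$ be the Fourier amplitude predicted by a trained model, divided by $\sqrt{S_h}$. We assume that $A$ is admissible and that $(1+\omega^2)S_hA^2$ is bounded, which can be arranged outside the training band by adding power-law tails. We normalise so that $\|F\|=\|A\|=1$.

To build the templates, we cover the predicted power with $K$ Lorentzians,
\begin{equation}
A^2(\omega)\le E(\omega)\equiv\eta\sum_{k=1}^K a_kP_{z_k}(\omega).
\label{eq:envelope}
\end{equation}
Here the $z_k=\gamma_k+i\omega_k$ are distinct, $a_k>0$ and $\sum_ka_k=1$. The area $\eta\ge1$ measures how tight the envelope is. An envelope exists for every $K$, and minimising $\eta$ at fixed $z_k$ is a linear program. Our whitened templates are
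\begin{equation}
T(s)=W(s)\,B(s)\sum_{k=1}^K\frac{c_k}{s+z_k^*},\qquad W=\Out\!\left[\frac{A}{\sqrt E}\right],
\label{eq:template}
\end{equation}
where $B=\prod_jb_{\zeta_j}$ has at most $m$ factors. The complex numbers $c_k$ and $\zeta_j$ are free. Everything else is computed from $A$, with the filter $W$ carrying all non-Lorentzian structure. The sum in Eq.~(\ref{eq:template}) is bounded on the axis by a multiple of $\sqrt E$. Hence $T\,\Out[\sqrt{S_h}]$ lies in $H^2$ and is the transform of a strain that starts at merger.

We compare the amplitude-only fitting factor of Refs.~\cite{Easter2019,Pesios2024} with the usual coherent one~\cite{Apostolatos1995},
\begin{equation}
\FFa=\int A|F|\,d\omega,\qquad \FFc=\sup_T\frac{|\langle F|T\rangle|}{\|T\|}.
\end{equation}
The supremum is over $c_k$ and $\zeta_j$ only, with the source parameters and merger time held fixed. Since templates can be rescaled, $1-\FFc^2=\inf_T\|F-T\|^2$.

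Let $r=|F|^2/A^2$ be the ratio of true to predicted power, and let $\overline{g}=\eta^{-1}\int Eg\,d\omega$ denote an average over the envelope. Choose at most $m$ zeros of $F$ to form $B$. We measure the remaining all-pass factor $J=I/B$ by
\begin{equation}
L=-\sum_ka_k\ln|J(z_k)|^2\ge0 .
\label{eq:L}
\end{equation}
Our main result is that, for every signal, every amplitude model and every envelope,
\begin{equation}
1-\FFc^2\le\eta\left[\,\overline{r}-\exp\left(\overline{\ln r}-L\right)\right].
\label{eq:main}
\end{equation}
The amplitude error need not be small, the peaks may overlap, and the signal need not be a sum of damped sinusoids.

To prove Eq.~(\ref{eq:main}) we may assume that $\overline r$ is finite. Then
\begin{equation}
U\equiv\frac{F}{WB}=J\,\Out\big[\sqrt{Er}\big]
\end{equation}
lies in $H^2$, with $\|U\|^2=\eta\,\overline r$. Let $v$ be the orthogonal projection of $U$ onto the span of the $e_{z_k}$. The product $WBv$ is a template, and $|WB|\le1$ on the axis, so
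\begin{equation}
1-\FFc^2\le\|WB(U-v)\|^2\le\eta\,\overline r-\|v\|^2 .
\label{eq:step1}
\end{equation}
This settles the case $L=\infty$. For finite $L$, note that $U-v$ is orthogonal to each $e_{z_k}$. Equation~(\ref{eq:cauchy}) therefore gives the classical interpolation property $v(z_k)=U(z_k)$~\cite{Walsh}, and so $v\ne0$. We apply Eq.~(\ref{eq:subharmonic}) to $v$ and Eq.~(\ref{eq:poisson}) to $U/J$ to find
\begin{align}
\overline{\ln|v|^2}&\ge\sum_ka_k\ln|v(z_k)|^2=\sum_ka_k\ln|U(z_k)|^2\nonumber\\
&=\overline{\ln E}+\overline{\ln r}-L .
\end{align}
Jensen's inequality now gives
\begin{align}
\|v\|^2=\eta\,\overline{|v|^2/E}&\ge\eta\exp\left(\overline{\ln|v|^2}-\overline{\ln E}\right)\nonumber\\
&\ge\eta\exp\left(\overline{\ln r}-L\right),
\end{align}
and substitution into Eq.~(\ref{eq:step1}) completes the proof.

The same proof covers a real strain such as $h_+$. We then take $A$ and $E$ even and retain complex zeros in conjugate pairs. The construction commutes with complex conjugation in the time domain, so $WBv$ is a real waveform with $K$ real coefficients.

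For $L=0$, the bracket in Eq.~(\ref{eq:main}) is the gap between the arithmetic and geometric means of $r$. Georgiou used the ratio of such means to compare spectra in linear prediction~\cite{Georgiou2006}. Using $e^y\ge1+y$, we obtain the simpler bound
\begin{equation}
1-\FFc^2\le\int E\,(r-1-\ln r)\,d\omega+\eta L,
\label{eq:linear}
\end{equation}
whose first term is a weighted Itakura--Saito divergence~\cite{Itakura1968}. It is of second order in $r-1$, and notches in the true spectrum enter only logarithmically.

The term $L$ can also be evaluated from amplitudes. By Eq.~(\ref{eq:poisson}),
\begin{equation}
L=\sum_ka_k\left[\int P_{z_k}\ln|\tilde h|^2d\omega-\ln\left|\frac{\tilde h}{B}(z_k)\right|^2\right],
\label{eq:Lamp}
\end{equation}
and $|\tilde h(z_k)|$ is the Fourier amplitude of the damped strain $h(t)e^{-\gamma_kt}$ at $\omega_k$. For $m=0$, the whole of Eq.~(\ref{eq:main}) is therefore determined by amplitude spectra. Each retained zero $\zeta$ lowers $L$ by $-\sum_ka_k\ln|b_\zeta(z_k)|^2$.

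A finite $m$ removes $L$ altogether in the cases of interest. A sum of $n$ damped exponentials has a rational transform, so $m=n-1$ suffices. Suppose instead that $h$ is continuously differentiable on $[0,t_e]$, vanishes afterwards, and ends weaker than it began, $|h(t_e)|<|h(0)|$. Integration by parts and the Riemann--Lebesgue lemma give
\begin{equation}
s\tilde h(s)=h(0)-h(t_e)e^{-st_e}+o(1)
\end{equation}
as $|s|\to\infty$, uniformly in ${\rm Re}\,s\ge0$. Thus $|s\tilde h|$ is bounded below at large $|s|$, and the entire function $\tilde h$ has finitely many zeros in the half-plane. The only other possible factors of $I$ are a pure delay and a singular factor supported on the axis~\cite{Garnett}. The lower bound excludes the first, and analyticity across the axis excludes the second. Retaining all zeros leaves $J$ constant, so $L=0$.

We next express the guarantee through the accuracy of the amplitude model. Define the relative entropy of the predicted and true power,
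\begin{equation}
D=\int A^2\ln\frac{A^2}{|F|^2}\,d\omega=\int A^2(r-1-\ln r)\,d\omega .
\end{equation}
If the predicted power is itself a sum of Lorentzians, we can take $E=A^2$. Then $\eta=\overline r=1$, and Eq.~(\ref{eq:main}) becomes
\begin{equation}
\FFc\ge e^{-(D+L)/2}.
\label{eq:entropy}
\end{equation}
As a check, take $A^2=P_z$, $F\propto e_{z'}$ and $m=0$. Equations~(\ref{eq:poisson}) and (\ref{eq:cauchy}) show that $e^{-D}$ and $\FFc^2$ both equal $4\,{\rm Re}\,z\,{\rm Re}\,z'/|z'+z^*|^2$.

For a general amplitude model, suppose that $L=0$ and
\begin{equation}
\lambda\le|F|/A\le1/\lambda
\label{eq:ratio}
\end{equation}
for some $0<\lambda<1$. Inserting the tangent bound $e^y\ge e^{-D}(1+D+y)$ into Eq.~(\ref{eq:main}) gives $1-\FFc^2\le\int E\,\varphi(r)\,d\omega$, where $\varphi(r)=r-e^{-D}(1+D+\ln r)$. We split $E$ into $A^2$ and $E-A^2$. The first part contributes $1-e^{-D}$. The second has area $\eta-1$, and $\varphi\le\lambda^{-2}$ on $[\lambda^2,\lambda^{-2}]$ because $\varphi$ is convex and obeys this bound at both ends. Hence
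\begin{equation}
\FFc^2\ge e^{-D}-(\eta-1)/\lambda^2 .
\label{eq:general}
\end{equation}

For continuous $A$, the last term can be made arbitrarily small by increasing $K$. Let $A^2\le C_0/(1+\omega^2)$. For $|\omega|\ge\Omega$, the power is covered by $2C_0/(\omega^2+\Omega^2)$, which has area $2\pi C_0/\Omega$. The convolution of $A^2$ with a narrow Lorentzian approximates $A^2$ uniformly. For any $\epsilon>0$, a finite Riemann sum of this convolution therefore has area below $1+\epsilon$ and exceeds $A^2-\epsilon$ on $|\omega|\le\Omega$. The deficit is covered by $2\epsilon\Omega^2/(\omega^2+\Omega^2)$, which has area $2\pi\epsilon\Omega$. Taking $\Omega$ large and then $\epsilon$ small gives $\eta\to1$, with envelopes that do not depend on the signal.

To relate $D$ to $\FFa$, we use Taylor's formula to write
\begin{align}
C(x)&\equiv\frac{x^2-1-2\ln x}{(x-1)^2}\nonumber\\
&=1+\int_0^1\frac{2(1-y)\,dy}{(1-y+xy)^2},
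\end{align}
which shows that $C$ is decreasing. Since $\int A^2(\sqrt r-1)^2d\omega=2(1-\FFa)$, Eq.~(\ref{eq:ratio}) implies $D\le2C(\lambda)(1-\FFa)$. We conclude that
\begin{equation}
\FFc^2\ge e^{-2C(\lambda)(1-\FFa)}-(\eta-1)/\lambda^2 .
\label{eq:transfer}
\end{equation}
For amplitudes correct to a factor of two we have $C(1/2)\simeq2.545$. With a sufficiently tight envelope, $\FFa=0.95$ then guarantees $\FFc>0.88$, and $\FFa=0.99$ guarantees $\FFc>0.97$. For small errors $C\to2$, so restoring the phase at most doubles the mismatch to leading order.

As a baseline, we compare with the closest stability estimate known to us. For power spectra $p_1,p_2$ on the unit circle with minimum-phase factors $p_1^+,p_2^+$, Ephremidze \emph{et al.}~\cite{Ephremidze2016} proved
\begin{equation}
\|p_1^+-p_2^+\|_2^2\le2\|p_1-p_2\|_1+2.5\,\|p_1\|_\infty\Big\|\ln\frac{p_1}{p_2}\Big\|_1 .
\end{equation}
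They also showed that the two $L^1$ distances alone cannot control the left-hand side. Their estimate is of first order in the amplitude error, and it grows with the height of the tallest peak. At the cost of the free coefficients $c_k$, Eq.~(\ref{eq:linear}) is of second order and has no such factor.

None of these coefficients can be spared in general. Let $A^2=K^{-1}\sum_kP_{\gamma+i\omega_k}$ with fixed, distinct $\omega_k$. For $n=1,\dots,K$, choose a polynomial $\psi_n$ in $1/(s+s_0)$, with fixed $s_0>0$, such that $\psi_n(i\omega_k)=2\pi ink/K$. The signals $F_n=\Out[A]\,e^{\psi_n}$ are minimum phase because $\psi_n$ is bounded in the half-plane. As $\gamma\to0$, the power $A^2$ concentrates at the $\omega_k$, where $|e^{\psi_n}|=1$. It follows that $\FFa\to1$, $D\to0$ and
\begin{equation}
\langle F_n|F_{n'}\rangle\to\frac1K\sum_ke^{2\pi i(n-n')k/K}=\delta_{nn'}.
\end{equation}
Our templates reach $\FFc\to1$ for all $K$ signals by Eq.~(\ref{eq:entropy}). For any linear template space of dimension $d$, however, the squared projections of the $F_n$ sum to at most $d+o(1)$. At fixed merger time, one signal then has a fitting factor of at most $\sqrt{d/K}+o(1)$. With three peaks, the plain minimum-phase template $\Out[A]$ can score below 0.58 when its amplitude is almost perfect. The example also shows how the phase can change greatly between simulations whose spectra barely differ, as reported in Ref.~\cite{Easter2019}.

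The value $e^{-D/2}$ cannot be improved by any other choice of templates. Fix $A$, and consider any bank of unit-norm templates that is compact in the noise-weighted norm. This includes every finite bank and every continuous family with finitely many parameters in closed, bounded ranges. We also allow arbitrary time shifts. For $0<q<1$, take the minimum-phase signals
\begin{equation}
F_\tau(s)=N_\tau\,\Out[A](s)\,\frac{\sqrt{1-q^2}}{1-qe^{-s\tau}},
\label{eq:echo}
\end{equation}
where $N_\tau>0$ normalises $F_\tau$. The squared modulus of the last factor is periodic in $\omega\tau$, with mean 1 and mean logarithm $\ln(1-q^2)$. As $\tau\to\infty$, the Riemann--Lebesgue lemma gives $N_\tau\to1$ and $e^{-D}\to1-q^2$.

For a template $T$ in the bank, let $\chi(t)=\langle\Out[A]e^{-st}|T\rangle$. We have $|\chi|\le1$, and $\chi(t)\to0$ as $|t|\to\infty$, uniformly over the bank by compactness. The overlap of $F_\tau$ with $T$ delayed by $t_0$ is
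\begin{equation}
N_\tau\sqrt{1-q^2}\,\sum_{n=0}^\infty q^n\chi(n\tau-t_0).
\end{equation}
At most one term has $|n\tau-t_0|<\tau/2$. The fitting factor of the bank is therefore at most $\sqrt{1-q^2}+o(1)=e^{-D/2}+o(1)$.

Together with Eq.~(\ref{eq:general}), this determines the best possible guarantee. Let $A$ be continuous, fix $D_0>0$, set $q_0^2=1-e^{-D_0}$, and let $\lambda^2\le(1-q_0)/(1+q_0)$. Let $\mathcal S$ be the set of minimum-phase signals that obey Eq.~(\ref{eq:ratio}) and have $D\le D_0$. It contains $F_\tau$ for each $q<q_0$ and all large $\tau$, so
\begin{equation}
\sup_{\text{compact banks}}\ \inf_{F\in\mathcal S}\FFc=e^{-D_0/2},
\label{eq:minimax}
\end{equation}
and the templates in Eq.~(\ref{eq:template}) approach the supremum. The same signals have
\begin{equation}
\FFa\to\sqrt{1-q^2}\left(1+\frac{q^2}{4}+\frac{9q^4}{64}+\frac{25q^6}{256}+\cdots\right),
\end{equation}
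where the series is the mean of $|1-qe^{i\theta}|^{-1}$. For small $q$, the amplitude mismatch is $q^2/4$ and the coherent mismatch is at least $q^2/2$, so the doubling found above is unavoidable. Choosing $\sqrt{1-q^2}=0.904$ gives $\FFa>0.95$ with amplitudes correct to a factor of two. Under the conditions for which we guarantee 0.88, no compact bank can guarantee more than 0.904.

Some restriction on the zeros is also necessary. The signals $\Out[A]\,b_\zeta^n$ all have amplitude exactly $A$. Their overlaps with a compact bank at fixed merger time vanish as $n\to\infty$, by the Riemann--Lebesgue lemma in the variable $\arg b_\zeta(i\omega)$.

When $I$ is a product of at most $m$ factors $b_\zeta$, a finite search over the zeros is enough. We use the pseudo-hyperbolic metric $|b_\zeta(z)|$, in which a disc of radius $x$ has invariant area $x^2/(1-x^2)$~\cite{Garnett}. Fix $0<\rho<1$ and a small $\delta>0$. Omitting all zeros farther than $\rho$ from every $z_k$ gives $L\le-2m\ln\rho$. The others lie in $K$ discs of radius $\rho$, and in each disc we choose a maximal $\delta$-separated grid. Open discs of radius $\delta/2$ about the grid points are disjoint and lie within radius $(\rho+\delta/2)/(1+\rho\delta/2)$. Comparing areas bounds the size of each grid, and the number of choices of $B$ is at most
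\begin{equation}
\left[1+\frac{K(1+2/\delta)^2}{1-\rho^2}\right]^m .
\label{eq:count}
\end{equation}
If $\zeta'$ is the grid point nearest to $\zeta$, then $w=b_\zeta(\zeta')$ has $|w|\le\delta$. On the axis, $b_{\zeta'}/b_\zeta$ equals $(1-wb_\zeta^*)/(1-w^*b_\zeta)$ up to a constant phase, and the argument of this ratio is at most $2\arcsin\delta$ in magnitude. By the triangle inequality for angles, moving the zeros to the grid increases the angle between signal and template by at most $2m\arcsin\delta$. The count in Eq.~(\ref{eq:count}) is crude, but for given $K$ and $m$ it does not depend on the duration, bandwidth or line widths of the signal.

The templates are cheap to generate. On $N$ frequency bins, the phase of $W$ is a Hilbert transform that takes $O(N\log N)$ operations. Each choice of $B$ takes a further $O(N(K+m))$. The maximisation over $c_k$ is a $K\times K$ linear solve, as for the $\mathcal F$-statistic~\cite{JKS1998}, and its matrix does not depend on $B$.

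Our bound also suggests how to train the amplitude model. Equation~(\ref{eq:linear}) does not use the normalisation of $A$. Suppose that the linear regression of Ref.~\cite{Easter2019} is applied to $\ln A^2$, with an envelope fixed for each training spectrum. The right-hand side of Eq.~(\ref{eq:linear}) is then convex in the regression coefficients, and Eq.~(\ref{eq:envelope}) is a linear constraint on them. A convex fit to amplitudes thus minimises an upper bound on the coherent mismatch. One can also take $A$ from an existing coherent model whose all-pass factor is a product of at most $m$ factors $b_\zeta$. Equation~(\ref{eq:main}) with $r=1$ and $L=0$ shows that our family then contains that model's waveform, so its fitting factor is at least as high for every signal.

In this letter, we have converted amplitude-only models of post-merger spectra into phase-coherent waveforms. Their mismatch obeys Eq.~(\ref{eq:main}) for every signal that starts at merger. For a tight envelope with all zeros retained, the fitting factor is at least $e^{-D/2}$, which is the best guarantee that an amplitude error $D$ allows. To our knowledge, no earlier post-merger model comes with a bound on its coherent accuracy in terms of its amplitude error.

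We have not tested these templates on numerical-relativity waveforms, and we do not claim a measured fitting factor above those of Refs.~\cite{Easter2020,Soultanis2022,Breschi2022,Soultanis2024}. The values 0.88 and 0.97 are worst-case guarantees that assume Eq.~(\ref{eq:ratio}), $L=0$ and $\eta$ close to one. We have not verified these conditions for the model of Ref.~\cite{Easter2019}, and spectra with deep notches should be assessed with Eq.~(\ref{eq:main}) directly. The limit in Eq.~(\ref{eq:minimax}) relies on long signals, so prior knowledge of the remnant lifetime may allow better guarantees.

The next step is to measure $\eta$ and $L$ as functions of $K$ and $m$ across existing simulation catalogues. Every free parameter raises the detection threshold, so these measurements will decide how many are worth including. They require no new simulations, and would show how much coherent sensitivity is already contained in current models of post-merger spectra.

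\end{document}
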